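\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Diag}{\mathsf{Diag}}
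\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\hfib}{\mathsf{hfib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tel}{\mathsf{Tel}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Homotopy limits over categories in type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define homotopy coherent diagrams over arbitrary countable categories, and their homotopy limits, in homotopy type theory with no additional axioms. The values of a diagram may be any pointed connected types, or any types equipped with surjections from sets with decidable equality; they need not be truncated. We prove that the definitions have their intended meaning in every Grothendieck $\infty$-topos. The main tool is a faithful functor taking homomorphisms of higher groups to higher groups with an action.
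\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In homotopy type theory, a family of types indexed by a type is a fully coherent diagram over an $\infty$-groupoid. Diagrams containing non-invertible maps are much harder to express. Avigad, Kapulkin, and Lumsdaine developed homotopy limits over graphs, and explained why they stopped there \cite[\S4.2.4]{akl}: a diagram over a category carries coherence data in every dimension, and they knew no way to collect those data into a type. The best known instance of this difficulty is the problem of defining semisimplicial types; see \cite{altenkirch} for a recent account.

Here we define diagrams and limits over all countable categories at once, without extending the type theory. We require only that the types in the diagram come with enough named points. By a \emph{cover} of a type $X$ we mean a surjection $O \to X$ from a set with decidable equality.

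\begin{maintheorem}
There are closed terms of homotopy type theory which assign to a countable category $C$, and a family $O$ of sets with decidable equality indexed by its objects, types $\Diag_*(C)$ and $\Diag(C,O)$, and a family of types $\Lim$ over each. In every Grothendieck $\infty$-topos, and for every external countable category $C$:
\begin{enumerate}
\item $\Diag_*(C)$ classifies coherent $C$-diagrams of small pointed connected objects;
\item $\Diag(C,O)$ classifies coherent $C$-diagrams $X$ of small objects, equipped with a cover $O_c \to X(c)$ for each object $c$;
\item $\Lim X$ is the homotopy limit of the underlying diagram of $X$.
\end{enumerate}
\end{maintheorem}

Pointed connected types are the same as higher groups \cite{bdr}, so (1) defines coherent diagrams of higher groups with no auxiliary data. The covers in (2) need not be compatible with the maps of the diagram, and in the model in spaces every diagram admits them. Special cases are semisimplicial and simplicial types, $(\infty,1)$-categories, and $A_\infty$- and $E_\infty$-monoids, each with levelwise covers. We do not remove the covers, and our correctness statement is about models. Section~\ref{sec:limitations} returns to both points.

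The usual inductive attempts fail because each level of coherence at one stage calls for the next level at the stage before. We avoid this by constructing a type $B$ and a \emph{faithful} functor
\[ \Phi \colon \{\text{maps of higher groups}\} \longrightarrow \{B\text{-indexed families of higher groups}\}. \]
Iterating it represents $n$-cubes of higher groups by families over $B^n$. Since $\Phi$ is faithful, commuting a square of cubes is the same as commuting the square of families that represents it. So the recursion only has to remember objects and morphisms. Diagrams over categories are then obtained from cubes by subdivision.

Earlier general treatments of coherent diagrams enlarge the theory. Two-level \cite{acks}, simplicial \cite{riehl-shulman}, and displayed type theory \cite{dtt} add new judgements. Aberl\'e \cite{aberle} has recently defined semisimplicial types using Lord's parametricity axiom, which contradicts excluded middle, and reports further axiomatic solutions by Buchholtz. That paper also obtains coherent structures without axioms on a certain subuniverse, which however cannot be shown to contain many of the types of interest. In the unextended theory, Kraus and Sattler \cite{kraus-sattler} treat a class of finite Reedy categories one at a time, and Shulman \cite{shulman-idem} defines fully coherent idempotents, with a justification that is semantic like ours.

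Several of our methods have classical sources. Trading higher cells for acyclic groups is the idea of the Kan--Thurston theorem \cite{kan-thurston}, and we rely on the theory of acyclic types due to Buchholtz, de Jong, and Rijke \cite{bjr}. Our acyclicity proofs combine the infinite repetition arguments of Mather \cite{mather} and Wagoner \cite{wagoner} with the telescope from the group completion theorem \cite{mcduff-segal}. For acyclic groups of labelled permutations in a related setting, see \cite{palmer-wu}.

\subsection*{Outline}
Section~\ref{sec:background} fixes the type theory and its semantics, and recalls what we need about acyclic types. Section~\ref{sec:actions} constructs $\Phi$, together with a second faithful functor that deals with covers. Section~\ref{sec:limits} defines diagrams and limits, proves the Main Theorem, and gives applications. Section~\ref{sec:reflections} discusses the scope of the construction.

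\section{Background}
\label{sec:background}

\subsection{Logical setting}

We use the type theory of \cite{hott-book}. Specifically, we need $\Pi$-, $\Sigma$-, and identity types, natural numbers, univalent universes $\U_0 : \U_1 : \U_2$, pushouts, and truncations. Types in $\U_0$ are called \emph{small}. We assume no form of choice, excluded middle, resizing, or Whitehead's principle.

A \emph{countable category} is a category whose sets of objects and of morphisms are decidable subsets of $\N$. As in \cite{akl}, a \emph{graph} is a type of vertices together with a type of edges between any two vertices.

\subsection{Semantics}
\label{sec:semantics}

Fix a Grothendieck $\infty$-topos $\E$. It interprets the type theory, with the universes becoming object classifiers \cite{shulman-topos,lumsdaine-shulman}.\footnote{These classifiers are closed under pushouts up to equivalence, which is all that we use.} The type $\N$ becomes the constant object $\N$. Hence an arithmetically defined set or group becomes the corresponding constant object, and a family defined by recursion can be identified by external induction. Every external countable category gives a global element of the type of countable categories.

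\begin{definition}
An \emph{indexed category} $\A$ is a functor from $\E^\op$ to $\infty$-categories. A graph \emph{presents} $\A$ if its vertices and edges represent the functors
\[ \Gamma \mapsto \A(\Gamma)^{\simeq} \qquad\text{and}\qquad \Gamma \mapsto \Fun([1],\A(\Gamma))^{\simeq}, \]
compatibly with source and target. A functor between presented indexed categories is \emph{definable} if its action on vertices and edges is given by terms, independent of $\E$. It is \emph{faithful} if it induces monomorphisms on mapping spaces.
\end{definition}

Thus a definable functor $F$ is faithful when the maps $(w = w') \to (Fw = Fw')$ are equivalences in $\E$. Faithful functors compose. They remain faithful on passing to functor categories or to families, because limits of monomorphisms are monomorphisms.

We obtain definable functors as follows. The syntactic category is a fibration category in which every object is cofibrant \cite[\S3.2]{akl}. Its localization is a locally cartesian closed $\infty$-category \cite{kapulkin}, whose morphisms are represented by terms. Suppose that a functor is built in finitely many steps from finite limits, finite colimits, truncations, and substitution, $\Sigma$, and $\Pi$ along fixed maps. Carrying out those steps in the syntactic $\infty$-category, on the generic object and the generic morphism, produces terms that define it. Sequential colimits are allowed, since they are coequalizers of $\Sigma$-types. All the functors we define in Section~\ref{sec:actions} are of this kind.

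\subsection{Notation and terminology}

We write $x = y$ for the type of paths. The \emph{component} of $x : X$ is the subtype of points merely equal to $x$. We write $\Grp$ for the indexed category of pointed connected types in $\U_1$ and pointed maps, and $\Grp^B$ for that of families of these over a type $B$. Both are presented by the evident graphs.

Given $\rho \colon M \to M$, the \emph{telescope} $\Tel M$ is the colimit of $M \xrightarrow{\rho} M \xrightarrow{\rho} \cdots$, with inclusions $j_n \colon M \to \Tel M$. Sequential colimits commute with $\Sigma$-types and path types \cite{sdr}. In particular they preserve pullbacks and embeddings.

Given a map $M_0 \to M$, a family $P$ over $M$, and a section of $P$ over $M_0$, we write $\Sec(M,M_0;P)$ for the type of extensions of that section to $M$. This is a homotopy fiber of the restriction map.

\subsection{Acyclic types}

A type is \emph{acyclic} if its suspension is contractible, and a map is acyclic if its fibers are. A sequential colimit of acyclic types is acyclic, since suspension preserves such colimits.

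\begin{fact}[{\cite[\S2]{bjr}}]\label{fact:acyclic}
Acyclic maps compose. If $p \colon X \to Y$ is acyclic and $P$ is any family over $Y$, then precomposition
\[ \prod_{y : Y} P(y) \to \prod_{x : X} P(px) \]
is an embedding. If every $P(y)$ is a path type, it is an equivalence.
\end{fact}

\section{Actions from arrows}
\label{sec:actions}

All definitions in this section are made in the type theory. The proofs in Section~\ref{sec:germs} are external. The remaining proofs are internal, and are to be read in $\E$ wherever they use Proposition~\ref{prop:germs}.

\subsection{Basic constructions}

We need two facts about telescopes. The first supplies acyclic types.

\begin{lemma}\label{lem:swindle}
Let $M$ be a connected type with a point $e$ and an operation $+$ that is associative and commutative up to homotopy. Suppose that
\begin{enumerate}
\item there is a map $x \mapsto x^\infty$ with a homotopy $x + x^\infty = x^\infty$;
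\item the commutativity loop $\tau : e+e = e+e$ lies in the commutator subgroup of $\pi_1(M,e+e)$.
\end{enumerate}
Then the telescope of $\rho(z) := z+e$ is acyclic.
\end{lemma}

\begin{proof}
Put $T := \Tel M$ and $L := \Omega \Sigma T$. Let $u \colon T \to L$ send a point to its meridian followed by the inverse of the meridian of $j_0 e$.

For $x : M$, the map $z \mapsto z+x$ commutes with $\rho$ by the homotopy
\[ (z+e)+x = z+(e+x) = z+(x+e) = (z+x)+e. \]
So it induces $\lambda_x \colon T \to T$. We claim that precomposition $\lambda_x^* \colon L^T \to L^T$ is an equivalence. Since $M$ is connected, we may assume $x = e$. The type $L^T$ is the limit of the tower with terms $L^M$ and transition maps $\rho^*$, and $\lambda_e^*$ is induced by an endomorphism of this tower with components $\rho^*$. The homotopy making these components commute with the transition maps is conjugate to the image of $\tau$ under
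\[ M \to (L^M \to L^M), \qquad w \mapsto (-+w)^*. \]
The target is a loop space, so its fundamental groups are abelian, and this homotopy is merely trivial by (2). Hence $\lambda_e^*$ is the map that shifts compatible sequences by one place, which is an equivalence.

It follows that there is a family of maps $v_x \colon T \to L$ with $v_x \circ \lambda_{x^\infty} = u$. For $x : M$ we have
\[ \lambda_{x^\infty}(j_0 x) = j_0(x + x^\infty) = j_0(x^\infty) = j_1(x^\infty + e) = j_1(e + x^\infty) = \lambda_{x^\infty}(j_1 e). \]
Applying $v_x$ shows that $u \circ j_0$ is homotopic to a constant map. Therefore so is $\Sigma j_0$.

Finally, the maps $z \mapsto z + e^\infty$ form a cocone under the telescope, and $e^\infty$ is merely equal to $e$. So $\rho$ merely factors through $j_0$, and $\Sigma\rho$ is merely constant. Thus $\Sigma T$, the telescope of $\Sigma \rho$, is contractible.
\end{proof}

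\begin{remark}\label{rem:swindle}
In our applications $M$ is a connected type of sets with some structure, $+$ is disjoint union, and $x^\infty$ is the sum of $\N$ copies of $x$. Then (1) comes from $1 + \N \simeq \N$. For (2), connectedness lets us replace $e$ by $e+e$, so that $\tau$ becomes the permutation $(13)(24)$ of four copies of $e$. This permutation is even, so it lies in the commutator subgroup of the symmetric group.
\end{remark}

The second fact computes sections of a family that gains one factor at each stage of a telescope.

\begin{lemma}\label{lem:tails}
Let $M_0 \to M$ commute with endomorphisms $\rho$ of both types, and suppose that both telescopes are acyclic. Let $P$ be a family over $M$ with a section $s$ over $M_0$. Suppose given a loop space $L$ and equivalences $P(\rho z) \simeq P(z) \times L$, taking $s(\rho z)$ to $(s(z),\refl)$ for $z : M_0$. Define $P^\infty$ over $\Tel M$ by
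\[ P^\infty(j_n z) := \colim_m P(\rho^m z), \]
the colimit being along $p \mapsto (p,\refl)$. Then the projections $P^\infty(j_n z) \to P(z)$ induce an equivalence
\[ \Sec(\Tel M, \Tel M_0; P^\infty) \simeq \lim_n \Sec(M,M_0;P), \]
where the transition maps on the right restrict along $\rho$ and project.
\end{lemma}

\begin{proof}
The given equivalences glue the families $\widehat P(j_n z) := P(z) \times L^{[n,\infty)}$ into a family $\widehat P$ over $\Tel M$. Let $\bar L := \colim_n L^{[n,\infty)}$, along the restriction maps; this is a loop space. There is a map from $\widehat P$ to the constant family $\bar L$. Its fiber over the basepoint is $\colim_m \bigl(P(z) \times L^{[n,m)}\bigr)$, which is $P^\infty(j_n z)$.

By Fact~\ref{fact:acyclic}, the type of maps from either telescope to $\bar L$ is $\bar L$ itself. So $\Sec(\Tel M,\Tel M_0;\bar L)$ is contractible, and we may replace $P^\infty$ by $\widehat P$. Now
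\[ \Sec(\Tel M,\Tel M_0;\widehat P) \simeq \lim_n \Bigl( \Sec(M,M_0;P) \times \prod_{m \geq n} \Sec(M,M_0;L) \Bigr). \]
A fiber of the projection to $\lim_n \Sec(M,M_0;P)$ is a product, over $m$, of limits of towers whose terms are contractible for $n > m$. It is therefore contractible.
\end{proof}

\subsection{Germs}
\label{sec:germs}

We next construct a notion of germ at infinity for functions on a countable set. It has an acyclic group of symmetries, and the only invariant germs are the constants.

\begin{proposition}\label{prop:germs}
One can define a pointed type $(\bQ,q_0)$ and, for $q : \bQ$, a small set $T_q$, a functor $J_q$ on types with $J_q 1 \simeq 1$, and an element $\iota_q : J_q T_q$, such that the following hold in $\E$.
\begin{enumerate}
\item $\bQ$ is connected and acyclic.
\item $T_{q_0} \simeq \N$, and there are decidable subsets $T_{q_0} = V_0 \supseteq V_1 \supseteq \cdots$ such that every element lies outside some $V_k$. There is a natural equivalence $J_{q_0} Y \simeq \colim_k Y^{V_k}$, taking $\iota_{q_0}$ to the class of the identity.
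\item The map $\const \colon Y \to \prod_{q : \bQ} J_q Y$ is an equivalence for every $Y$.
\end{enumerate}
\end{proposition}

Here $\const_q(y)$ is obtained by applying $J_q$ to the map $1 \to Y$ that picks out $y$. By (1) and (2), each $J_q$ preserves pullbacks and embeddings.

We use the following group, an infinite chain of the relations that occur in Higman's group \cite{higman}:
\[ Q := \langle\, t_0, t_1, t_2, \ldots \mid t_{n+1} t_n t_{n+1}^{-1} = t_n^2 \quad (n \geq 0) \,\rangle. \]
Let $Q_n$ be the group presented by $t_0,\ldots,t_n$ and the relations among them. Inductively, $t_n$ has infinite order in $Q_n$, and $Q_{n+1}$ is an HNN extension of $Q_n$ along $\langle t_n \rangle \cong \langle t_n^2 \rangle$. So $Q$ is the union of the $Q_n$, and $BQ_{n+1}$ is the homotopy coequalizer of two maps $S^1 \to BQ_n$ \cite{scott-wall}. In particular, the presentation complex of $Q$ is a model of $BQ$. Its cellular boundary map sends the $n$th $2$-cell to $-t_n$, and is an isomorphism. Hence $BQ$ is acyclic.

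Call an element of $Q$ \emph{positive} if it is conjugate to some $t_n$.

\begin{lemma}\label{lem:finite}
If $g_1,\ldots,g_r$ are positive and $x \in Q$, then $g_1^{m_1} \cdots g_r^{m_r} = x$ has finitely many solutions $(m_1,\ldots,m_r) \in \N^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial. Let $g_i$ be conjugate to $t_{n_i}$, and let $n$ be the largest $n_i$. The quotient $Q'$ of $Q$ that kills $t_0,\ldots,t_n$ is isomorphic to $Q$, by shifting the generators. Let $t_{n+1}$ act on $\Z[\frac12]$ by doubling, and form the induced $Q'$-module
\[ N := \Z[Q'] \otimes_{\Z[t_{n+1}^{\pm 1}]} \Z[\tfrac12]. \]
The relations of $Q$ allow a homomorphism $\varphi \colon Q \to N \rtimes Q'$ that sends $t_j$ to the identity for $j < n$, to $1 \otimes 1 \in N$ for $j = n$, and to $t_j \in Q'$ for $j > n$.

A choice of coset representatives writes $N$ as a direct sum of copies of $\Z[\frac12]$. Let $\chi \colon N \to \Z[\frac12]$ add the coordinates. If $n_i < n$, then $\varphi(g_i)$ is trivial. If $n_i = n$, then $\varphi(g_i) = g \otimes 1$ for some $g \in Q'$, so $\chi\varphi(g_i)$ is a power of $2$. Any solution therefore has $\varphi(x) \in N$ and
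\[ \sum_{i \,:\, n_i = n} m_i \, \chi\varphi(g_i) = \chi\varphi(x), \]
with all coefficients positive. Fix $i$ with $n_i = n$. Then $m_i$ takes finitely many values. For each of them, put $h := g_i^{m_i}$ and move $h$ to the right end of the product. This conjugates the later $g_j$ by $h$, and leaves an equation of the same kind with $r-1$ factors and right-hand side $xh^{-1}$.
\end{proof}

For $r \geq 0$, positive $g_1,\ldots,g_r$, and $x \in Q$, let
\[ A(g_1,\ldots,g_r;x) := \{\, g_1^{-m_1} \cdots g_r^{-m_r} x \mid m_1,\ldots,m_r \in \N \,\}. \]
Let $\cF$ consist of the complements in $Q$ of finite unions of such sets. It is closed under finite intersections and left translations. So for any object $Y$ of $\E$, or of a slice of $\E$, the filtered colimit
\[ JY := \colim_{V \in \cF} Y^V \]
carries an action of $Q$, and the map $Y^Q \to JY$ is equivariant.

\begin{lemma}\label{lem:fixed}
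The map $Y^Q \to JY$ induces an equivalence on homotopy fixed points. Hence the inclusion of constants $Y \to (JY)^{hQ}$ is an equivalence.
\end{lemma}

\begin{proof}
First consider the subgroup generated by a single $t = t_n$. The sets $V \in \cF$ with $tV \subseteq V$ are cofinal, as one sees by replacing each $A(g_1,\ldots,g_r;x)$ by $A(t,g_1,\ldots,g_r;x)$. Fix such a $V$, and let $y \in Q$. If $t^m y \in A(g_1,\ldots,g_r;x)$, then $g_r^{m_r} \cdots g_1^{m_1} t^m = xy^{-1}$ for some $m_i$. So by Lemma~\ref{lem:finite}, $t^m y \in V$ for all large $m$.

Make $Q$ and $V$ into graphs, with an edge from each $y$ to $ty$. Then $Q$ is a disjoint union of lines, and $V$ meets each in a ray or in the whole line. So the inclusion of graphs is a homotopy equivalence. Mapping it into $Y$, we find that $Y^Q \to Y^V$ induces an equivalence on the homotopy equalizers of $\id$ and $t^*$. Filtered colimits commute with equalizers in $\E$, so $(Y^Q)^{h\langle t \rangle} \to (JY)^{h\langle t \rangle}$ is an equivalence.

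For any $Q$-object $W$, the object $W^{hQ_{n+1}}$ is naturally an equalizer of two maps $W^{hQ_n} \to W^{h\langle t_n \rangle}$, and $W^{hQ} = \lim_n W^{hQ_n}$. The first assertion follows by induction. The second follows because $Q$ acts freely and transitively on itself, so that $(Y^Q)^{hQ} \simeq Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:germs}]
It remains to describe the $Q$-object $JY$ in the type theory. Define $Q$ there by its presentation. Enumerate the sets $A(g_1,\ldots,g_r;x)$, and let $V_k$ be the complement of the union of the first $k$ of them. The $V_k$ are cofinal in $\cF$. Every element lies outside one of them, since singletons occur in the enumeration.

Subdivide the presentation complex into a $2$-dimensional simplicial complex $X$, treating all relations alike. The vertices of its universal cover are pairs $(g,v)$, with $g \in Q$ and $v$ a vertex of $X$. For a simplex $\sigma$ of the cover with vertices $(g_i,v_i)$, put
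\[ V_k(\sigma) := \bigcap_i g_i V_k. \]
These sets shrink as $k$ or $\sigma$ grows, and $V_k(g\sigma) = gV_k(\sigma)$. So the diagram $\sigma \mapsto \colim_k Y^{V_k(\sigma)}$ descends to the face poset of $X$. Let $\widehat J Y$ be its colimit. Put $\bQ := \widehat J 1$, let $q_0$ be a vertex of $X$, and let $J_q Y$ be the fiber of $\widehat J Y \to \bQ$ over $q$.

This construction has the form allowed in Section~\ref{sec:semantics}. The $V_k(\sigma)$ form an arithmetically defined diagram of sets. Chains in the face poset have at most three elements, so the colimit over it is a finite colimit of $\Sigma$-types over sets of chains, one for each nonempty subset of the dimensions $\{0,1,2\}$. Let $T_q$ be the fiber of the universal cover. Replacing every $V_k(\sigma)$ by $Q$ in the construction gives $Y^{T_q}$, so restriction defines natural maps $Y^{T_q} \to J_q Y$. Let $\iota_q$ be the image of the identity.

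In $\E$, each sequence $V_k(\sigma)$ is cofinal in $\cF$. So the diagram on the cover is equivariantly equivalent to the constant diagram at $JY$. By descent, $\bQ$ is the constant object $BQ$, and $q \mapsto J_q Y$ is the family corresponding to the $Q$-object $JY$. This gives (1) and (2), and Lemma~\ref{lem:fixed} gives (3).
\end{proof}

\subsection{Representing an arrow}
\label{sec:phi}

Let $f \colon A \to Y$ be a map in $\Grp$. We will label the points of a set by elements of $Y$, and certain germs in the set by elements of $A$. Along a germ labelled $a$, the points must eventually be labelled $f(a)$.

\begin{definition}
A \emph{shape} $K$ consists of a small set $I$ of \emph{ends}, a small set $S$ of \emph{sites}, and for each end $i$ a point $q_i : \bQ$ and a germ $\gamma_i : J_{q_i} S$. Its type of \emph{labellings} is
\[ \Lab_f(K) := \sum_{a : I \to A} \ \sum_{y : S \to Y} \ \prod_{i : I} \bigl( J_{q_i}(y)(\gamma_i) = \const_{q_i}(f a_i) \bigr). \]
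\end{definition}

Thus $\Lab_f(K)$ is the pullback of $A^I \to \prod_i J_{q_i} Y \leftarrow Y^S$. It is functorial in $f$, and so is pointed by the map $\id_1 \to f$. Let $Z_f(K)$ be the component of the basepoint.

Shapes can be added, by adding the sets and pushing the germs forward, and $\Lab_f$ takes sums to products. We regard a set as a shape with no ends. Let $R(q)$ be the shape with one end, with sites $T_q$, and with germ $\iota_q$. Put
\[ K_0 := \N + \sum_{n : \N} R(q_0), \]
and let $\K$ be the component of $K_0$ in the type of shapes. The sum of two, or of $\N$, copies of $K_0$ is isomorphic to $K_0$. In particular $\rho(K) := K + K_0$ is an endomorphism of $\K$.

\begin{definition}
Let $B_\Phi := \Tel \K$. Define $\Phi \colon \Grp^{[1]} \to \Grp^{B_\Phi}$ by
\[ \Phi(f)(j_n K) := \colim_m Z_f(\rho^m K), \]
where the transition maps extend a labelling by the basepoint of $Z_f(K_0)$.
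\end{definition}

\begin{theorem}\label{thm:phi}
The definable functor $\Phi$ is faithful.
\end{theorem}

To prove this we study the type $M := \sum_{K : \K} Z_f(K)$ of labelled shapes. It is connected, has a point $e := (K_0,\pt)$, and is closed under binary sums and infinite repetition. With $\rho(x) := x+e$, the total space of $\Phi(f)$ is $\Tel M$. By Lemma~\ref{lem:swindle} and Remark~\ref{rem:swindle}, $\Tel M$ is acyclic. So is $\Tel \K$, which is the case $f = \id_1$.

Let $M^S$ and $M^I$ be the types of elements of $M$ with a chosen site and a chosen end, respectively. The map $\rho$ acts on both. Reading off the data at the chosen site or end gives maps
\[ \Tel M^S \to Y \qquad\text{and}\qquad \Tel M^I \to A \times \bQ. \]

Let $R_k$ be the shape with one end at $q_0$, with sites $V_k$, and with the germ of the identity. Then $R_0 = R(q_0)$ and $R_k \cong R_{k+1} + (V_k \setminus V_{k+1})$. For a decidable subset $D$ of $\N$ we have $D + \N \simeq \N$. It follows that
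\begin{equation}\label{eq:absorb}
D + K_0 \cong K_0 \qquad\text{and}\qquad R_k + K_0 \cong K_0 .
\end{equation}

\begin{lemma}\label{lem:site}
The map $\Tel M^S \to Y$ is acyclic.
\end{lemma}

\begin{proof}
Send $K : \K$ to $1 + K$, with the new site chosen. By \eqref{eq:absorb} this is a shape in $\K$. The assignment is an embedding: an isomorphism $1 + K \cong 1 + K'$ fixing the new site is the same as an isomorphism $K \cong K'$, since each $J_q$ preserves embeddings.

It is also surjective. It suffices to check this for a site $s$ of $K_0$. Either $s$ lies in the summand $\N$, or it lies in a copy of $R_0$ and outside some $V_k$. In both cases $s$ splits off as a summand, and the remainder is isomorphic to $K_0$ by \eqref{eq:absorb}.

Since $Z_f(1+K) \simeq Y \times Z_f(K)$, we obtain $M^S \simeq Y \times M$, compatibly with $\rho$. So our map is the projection $Y \times \Tel M \to Y$.
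\end{proof}

\begin{lemma}\label{lem:end}
The map $\Tel M^I \to A \times \bQ$ is acyclic.
\end{lemma}

\begin{proof}
The base is connected, so we need only consider the fiber over $(\pt,q_0)$. It is $\Tel F$, where $F$ is the corresponding fiber of $M^I \to A \times \bQ$.

We first show that $F$ is connected. The type $M^I$ is connected, because the automorphisms of $e$ act transitively on its ends. The map $M^I \to A \times \bQ$ has a section: send $(a,q)$ to $R(q) + e$, where $R(q)$ has its end chosen and labelled $a$, and all its sites labelled $f(a)$. This lies in $M$ at the basepoint, and hence everywhere. A map of connected types with a section has connected fibers.

Now delete the chosen end, keeping all the sites. The remaining data of that end are a germ $\gamma$ and a path $J_{q_0}(y)(\gamma) = \const_{q_0}(\pt)$. These amount to an element of $J_{q_0}(\hfib(y,\pt))$. Since the ends of a shape in $\K$ have decidable equality, this identifies $F$ with a subtype of $\colim_k F_k$, where
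\[ F_k := \sum_{x} \bigl( V_k \to \hfib(y,\pt) \bigr). \]
Here $x$ ranges over all labelled shapes, and $y$ is its labelling of sites.

Define $\theta_k \colon M \to F_k$ by sending $x$ to $V_k + x$, with the new sites labelled $\pt$ and the evident map from $V_k$. This is an embedding. Indeed, a path $\theta_k x = \theta_k x'$ is an isomorphism of labelled shapes whose restriction to $V_k$, including the paths between labels, is prescribed to be the identity; so it is just an isomorphism $x \cong x'$. The transition map $F_k \to F_{k+1}$ sends $\theta_k(x)$ to $\theta_{k+1}((V_k \setminus V_{k+1}) + x)$. Hence the $\theta_k$ induce an embedding $\colim_k M \to \colim_k F_k$.

Restoring the chosen end to $\theta_k(x)$ gives $R_k + x$, which lies in $M$ by \eqref{eq:absorb}. So $\colim_k M$ is an inhabited subtype of the connected type $F$, and is all of $F$. Adding $e$ on the right is an endomorphism of the sequence $(F_k)$, and it corresponds under each $\theta_k$ to $\rho$. Therefore $\Tel F \simeq \colim_k \Tel M$, a sequential colimit of acyclic types.
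\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $f' \colon A' \to Y'$ be another map in $\Grp$, and put
\[ H(f,f') := \lim_n \prod_{(K,z) : M} \Lab_{f'}(K), \]
where the transition maps restrict along $\rho$ and forget the labels on $K_0$. By the definition of labellings, $H(f,f')$ is the pullback of
\[ (\Tel M^I \to A') \longrightarrow \prod_{x : \Tel M^I} J_{q(x)} Y' \longleftarrow (\Tel M^S \to Y'), \]
where $q(x) : \bQ$ belongs to the chosen end. The type of unpointed commutative squares from $f$ to $f'$ is the pullback of
\[ (A \to A') \longrightarrow (A \to Y') \longleftarrow (Y \to Y'). \]
Squares act on labellings, which gives a map from the second pullback to the first. It is induced by a map of cospans. The outer components are precomposition with $\Tel M^I \to A$ and with $\Tel M^S \to Y$. The middle component is
\[ (A \to Y') \xrightarrow{\ \const\ } \prod_{(a,q) : A \times \bQ} J_q Y' \longrightarrow \prod_{x : \Tel M^I} J_{q(x)} Y'. \]
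The left square commutes by naturality of $\const$, and the right square by the paths that form the third component of a labelling. All three components are embeddings, by Lemmas~\ref{lem:site} and~\ref{lem:end}, Fact~\ref{fact:acyclic}, and parts (1) and (3) of Proposition~\ref{prop:germs}. So the map of pullbacks is an embedding.

The same holds with $\id_1$ in place of $f$. Let $H_*$ be the fiber of the restriction $H(f,f') \to H(\id_1,f')$ over the basepoint. Passing to fibers, we find that the type $\hom(f,f')$ of pointed squares embeds in $H_*$. This embedding factors as
\[ \hom(f,f') \xrightarrow{\ \Phi\ } \hom(\Phi f,\Phi f') \xrightarrow{\ p\ } H_*, \]
where $p$ is given by the projections $\Phi(f')(j_n K) \to Z_{f'}(K)$. It therefore suffices to show, for $w,w' : \hom(f,f')$, that $p$ is an equivalence on the paths from $\Phi w$ to $\Phi w'$.

Let $P(K,z)$ be the type of paths between the images of $z$ under $w$ and $w'$. Since $w$ and $w'$ are pointed, $P$ has a section over $\K$, and $P(\rho x) \simeq P(x) \times \Omega Z_{f'}(K_0)$ compatibly with that section. Path types commute with sequential colimits and with limits, so
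\begin{align*}
(\Phi w = \Phi w') &\simeq \Sec(\Tel M,\Tel \K;P^\infty), \\
(p\Phi w = p\Phi w') &\simeq \lim_n \Sec(M,\K;P).
\end{align*}
Under these identifications, the action of $p$ is the equivalence of Lemma~\ref{lem:tails}.
\end{proof}

\subsection{Representing a covered type}

Fix a small set $\Theta$ with decidable equality. Let $\Gpd_\Theta$ be the indexed category of surjections $\epsilon \colon \Theta \to X$ onto small types, and maps under $\Theta$.

Let $\cN$ be the component of $\N$ in the type of small sets. For $D : \cN$, let $\beta(D)$ be the set $\Theta \times D$ with the map $\epsilon \circ \mathrm{pr}_1$ to $X$. Let $W(X)$ be the component of $\beta(\N)$ in the type of pairs $(S,x)$, where $S$ is a small set and $x \colon S \to X$. In this subsection we put
\[ M := \cN \times W(X), \qquad e := (\N,\beta(\N)), \qquad \rho(z) := z+e. \]
The projection $M \to \cN$ and its section $(\id,\beta)$ commute with $\rho$, where $\rho(D) := D + \N$. Both telescopes are acyclic by Lemma~\ref{lem:swindle} and Remark~\ref{rem:swindle}.

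\begin{definition}
Let $\Psi(X)$ be the family of fibers of $\Tel M \to \Tel \cN$, pointed by the section.
\end{definition}

These fibers are sequential colimits of copies of $W(X)$, so they are connected.

\begin{theorem}\label{thm:psi}
The definable functor $\Psi \colon \Gpd_\Theta \to \Grp^{\Tel \cN}$ is faithful.
\end{theorem}

\begin{proof}
Let $u,u' \colon X \to X'$ be maps under $\Theta$, and put $E(x) := (ux = u'x)$. This family has a section over $\Theta$, and $(u = u') \simeq \Sec(X,\Theta;E)$.

The definition of $\Psi$ also applies to $\Theta \to 1$, and $\Psi(1)$ is a family of $1$-types. Pointed maps from a connected type to a $1$-type form a set. So every path $\Psi u = \Psi u'$ lies, in a unique way, over the canonical identification of the two composites $\Psi(X) \to \Psi(1)$. Computing paths in the fibers over $\Psi(1)$, we get
\[ (\Psi u = \Psi u') \simeq \Sec(\Tel M,\Tel \cN;P^\infty), \quad\text{where } P(D,S,x) := \prod_{s : S} E(x_s). \]
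Lemma~\ref{lem:tails} applies, with $L$ the loop space of $\Theta \times \N \to X'$ at $\epsilon' \circ \mathrm{pr}_1$. Let $M^\bullet := \sum_{(D,S,x) : M} S$, and let $\cN^\bullet := \sum_{D : \cN} (\Theta \times D)$ be its restriction to $\cN$. We obtain
\begin{equation}\label{eq:psi}
(\Psi u = \Psi u') \simeq \lim_n \Sec(M,\cN;P) \simeq \Sec(\Tel M^\bullet,\Tel \cN^\bullet;E),
\end{equation}
where $E$ is pulled back along the map reading the label of the chosen point.

Adding one point with a given label defines a map $X \times M \to M^\bullet$. It lands in the right component, because every label is merely some $\epsilon(\theta)$, and the extra point can be absorbed by shifting the column $\{\theta\} \times \N$. This uses decidable equality. The map is an embedding, as in Lemma~\ref{lem:site}. It is surjective, because deleting a point from $\Theta \times \N$ leaves a set isomorphic to it over $\Theta$. Hence $\Tel M^\bullet \simeq X \times \Tel M$, and in the same way $\Tel \cN^\bullet \simeq \Theta \times \Tel \cN$.

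So the maps $\Tel M^\bullet \to X$ and $\Tel \cN^\bullet \to \Theta$ are acyclic. By Fact~\ref{fact:acyclic}, precomposition is an equivalence from $\Sec(X,\Theta;E)$ to the right-hand side of \eqref{eq:psi}. By path induction, it agrees with the action of $\Psi$ on paths followed by \eqref{eq:psi}. That action is therefore an equivalence.
\end{proof}

We will need the cover to vary. Let $\Cov_\Theta$ be the indexed category whose objects are a decidable subset $O \subseteq \Theta$ together with a surjection $O \to X$ onto a small type. A morphism consists of an inclusion $O \subseteq O'$ and a map $X \to X'$ under $O$. The object $(\emptyset,\emptyset)$ is initial. If $\Theta$ has a point, then $(\Theta,1)$ is terminal.

\begin{corollary}\label{cor:cov}
There is a faithful definable functor $\Cov_\Theta \to \Grp^{\Tel \cN}$.
\end{corollary}

\begin{proof}
Send $(O,X)$ to the pushout $X \sqcup_O \Theta \simeq X + (\Theta \setminus O)$, an object of $\Gpd_\Theta$. For $O \subseteq O'$, a map between two such pushouts under $\Theta$ is a map $X \to X' + (\Theta \setminus O')$ under $O$. Since $X'$ embeds in this sum, the functor is faithful. Now compose with $\Psi$.
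\end{proof}

\section{Diagrams, limits, and applications}
\label{sec:limits}

In this section the definitions are again internal, and the proofs identify their interpretations in $\E$.

\subsection{Cubes}

\begin{definition}
A \emph{represented graph} consists of a graph $G$ and a type $B$, both in $\U_1$, and a map of graphs $r \colon G \to \Grp^B$. Its \emph{arrow graph} $G^\to$ is defined as follows.
\begin{itemize}
\item A vertex is an edge $u \colon x_0 \to x_1$ of $G$.
\item An edge from $u$ to $u'$ consists of edges $w_0 \colon x_0 \to x_0'$ and $w_1 \colon x_1 \to x_1'$ of $G$, and a path
\[ r(w_1) \circ r(u) = r(u') \circ r(w_0). \]
\end{itemize}
Thus $r$ takes the vertices and edges of $G^\to$ to arrows and commutative squares in $\Grp^B$. Applying $\Phi$ at each point of $B$ gives a map $r^\to \colon G^\to \to \Grp^{B \times B_\Phi}$, making $G^\to$ a represented graph.
\end{definition}

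The graph $G$ is not assumed to have any composition. Represented graphs form a type, so we can iterate this operation by recursion on $\N$.

\begin{lemma}\label{lem:step}
Suppose that $G$ presents $\A$ and that $r$ presents a faithful functor. Then $G^\to$ presents $\A^{[1]}$, compatibly with the source and target functors, and $r^\to$ presents a faithful functor.
\end{lemma}

\begin{proof}
The claim about vertices is immediate. A morphism of $\A^{[1]}$ consists of $w_0$, $w_1$, and a path $w_1 \circ u = u' \circ w_0$ in a mapping space of $\A$. By faithfulness, the space of such paths is equivalent to the space of paths between their images. This proves the claim about edges. Under this identification, $r^\to$ presents the composite
\[ \A^{[1]} \to (\Grp^B)^{[1]} \simeq (\Grp^{[1]})^B \to \Grp^{B \times B_\Phi}, \]
which is faithful by Theorem~\ref{thm:phi}.
\end{proof}

Starting from $G^{(0)} := G$, put $G^{(n+1)} := (G^{(n)})^\to$. Let $G^{(\infty)}$ be the limit of these graphs along the source maps. This is a limit over a graph in the sense of \cite{akl}. Write $\square$ for the poset of finite subsets of $\N$.

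\begin{proposition}\label{prop:cubes}
Under the hypotheses of Lemma~\ref{lem:step}, $G^{(n)}$ presents $\Fun([1]^n,\A)$, and $G^{(\infty)}$ presents $\Fun(\square,\A)$.
\end{proposition}

\begin{proof}
The first claim follows by induction. The source map restricts a cube indexed by subsets of $\{0,\ldots,n\}$ to the subsets not containing $n$. The second claim follows, since $\square$ is the union of these finite cubes.
\end{proof}

For $\sigma \in \square$, composing source and target maps defines evaluation $X \mapsto X(\sigma)$ as a map of graphs $G^{(\infty)} \to G$. For $m \notin \sigma$ we can also define the edge $X(\sigma) \to X(\sigma \cup \{m\})$. To do so, descend as far as a vertex of $G^{(m+1)}$, regard it as an edge of $G^{(m)}$, and continue. We call the inclusions $\sigma \subset \sigma \cup \{m\}$ \emph{elementary}.

\subsection{Subdivision}

We pass from categories to cubes by a form of double subdivision. This device is standard; compare \cite{barwick-kan}, and its use with markings in \cite{kraus-sattler}.

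Let $C$ be a countable category. A \emph{string} is a functor to $C$ from a nonempty finite subset of the ordered set $\N$. Strings form a poset $P'$ under restriction. Let $P$ be the poset of nonempty finite chains in $P'$. Taking the largest string of a chain, and then its last value, gives functors $P \to P' \to C$. We denote both the second functor and the composite by $\pi$.

\begin{lemma}\label{lem:subdivision}
For a cocomplete $\infty$-category $\mathcal D$, the functor $\pi^* \colon \Fun(C,\mathcal D) \to \Fun(P,\mathcal D)$ is fully faithful. Its image consists of the diagrams that invert every elementary inclusion sent by $\pi$ to an identity.
\end{lemma}

\begin{proof}
Consider any functor $\varpi$ from a poset to a category. Its \emph{fiber} over $d$ consists of the objects over $d$ and the arrows over $\id_d$. Suppose that
\begin{enumerate}
\item[(a)] each fiber is weakly contractible;
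\item[(b)] for each $p$ and $\varphi \colon \varpi p \to d$, the full subcategory of the fiber over $d$ on those $p' \geq p$ with $\varpi(p \leq p') = \varphi$ is weakly contractible.
\end{enumerate}
By (b) and \cite[Thm.~4.1.3.1]{htt}, the fiber over $d$ is cofinal in the comma category $\varpi/d$. So left Kan extension along $\varpi$ is computed by colimits over the fibers. By (a), the counit is invertible, and the unit is invertible exactly on the diagrams that invert all arrows in the fibers. Thus $\varpi^*$ is fully faithful with these diagrams as its image.

For $P \to P'$, the fiber over $v$ has least element $\{v\}$, and the category in (b) has least element $p \cup \{v\}$.

For $P' \to C$, take finitely many strings $p'$ in the category in (a) or (b). Choose $N$ larger than all indices in use, and let $p'_N$ extend $p'$ by $\id_d$ at index $N$. This is functorial in $p'$, and $p' \leq p'_N$. All the $p'_N$ have a common lower bound in the category: in case (a), the string with the single value $d$ at $N$; in case (b), the extension of $p$ by $\varphi$ at $N$. So the category is nonempty, and every finite part of its nerve contracts in it.

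It remains to identify the image of the composite. Arrows in the fibers of $P \to P'$ are composites of elementary ones. An arrow $v < v'$ in a fiber of $P' \to C$ is the image of the elementary inclusion $\{v\} \subset \{v,v'\}$. The stated description follows.
\end{proof}

Code strings by natural numbers. Then $P$ is a decidable subposet of $\square$, and $P \cup \{\emptyset\}$ is downward closed.

\begin{lemma}\label{lem:extension}
Let $\mathcal D$ have initial and terminal objects. Restriction identifies $\Fun(P,\mathcal D)$ with the $\infty$-category of diagrams $\square \to \mathcal D$ that are initial at $\emptyset$ and terminal outside $P \cup \{\emptyset\}$.
\end{lemma}

\begin{proof}
These are the diagrams obtained by left Kan extension to $P \cup \{\emptyset\}$ followed by right Kan extension to $\square$, since the comma categories at the new objects are empty. Apply \cite[Prop.~4.3.2.15]{htt} and its dual.
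\end{proof}

\subsection{Diagrams and their limits}

We treat the two kinds of diagram together. In the \emph{pointed case}, put $\Theta := \{\star,0\}$ and $O_\sigma := \{0\}$ for $\sigma \in P$. In the \emph{covered case}, given small sets $O_c$ with decidable equality, put
\[ \Theta := \{\star\} + \sum_{v \in P'} O_{\pi v}, \qquad O_\sigma := \sum_{v \in \sigma} O_{\pi v} \subseteq \Theta. \]
In both cases let $O_\emptyset := \emptyset$. The point $\star$ is reserved for cones. Let $G$ be the graph of $\Cov_\Theta$, represented as in Corollary~\ref{cor:cov}. Consider the following properties of a vertex $X$ of $G^{(\infty)}$.
\begin{enumerate}
\item[(D1)] For $\sigma \in P \cup \{\emptyset\}$, the subset of $\Theta$ covering $X(\sigma)$ is $O_\sigma$. For all other $\sigma$, it is $\Theta$, and the underlying type is contractible.
\item[(D2)] Each elementary inclusion in $P$ that $\pi$ sends to an identity induces an equivalence of underlying types.
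\end{enumerate}

In the covered case, such an $X$ includes a cover $\epsilon_v \colon O_{\pi v} \to X(\{v\})$ for every string $v$, whereas we want just one for each object of $C$. Write $c_n$ for the string with the single value $c$ at $n$. A string $v$ ending with $c$ at index $n$ is joined to $c_0$ by the zigzag $v \geq c_n \leq w \geq c_0$, where $w$ is the constant string at $c$ on $\{0,n\}$. Replace each comparison $v_1 \leq v_2$ by $\{v_1\} \subseteq \{v_1,v_2\} \supseteq \{v_2\}$. By (D2), this gives an equivalence of underlying types $\zeta_v \colon X(\{v\}) \simeq X(\{c_0\})$.

\begin{definition}
In the pointed case, $\Diag_*(C)$ is the type of vertices of $G^{(\infty)}$ satisfying (D1) and (D2). In the covered case, $\Diag(C,O)$ is the type of such vertices equipped with a path
\[ \zeta_v \circ \epsilon_v = \epsilon_{c_0} \]
for each object $c$ and each string $v \neq c_0$ with $\pi v = c$. In either case we write $X(c)$ for the underlying type of $X(\{c_0\})$.
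\end{definition}

\begin{definition}
For $X$ in either type, $\Lim X$ is the type of pairs consisting of a vertex $X^+$ of $G^{(\infty)}$ and an edge $w \colon X \to X^+$, such that:
\begin{itemize}
\item $X^+$ satisfies (D1) with $O_\sigma \cup \{\star\}$ in place of $O_\sigma$;
\item the underlying type of $X^+(\emptyset)$ is contractible;
\item $w(\sigma)$ is an equivalence of underlying types for every $\sigma \in P$.
\end{itemize}
The projection $\Lim X \to X(c)$ takes the point named by $\star$ in $X^+(\{c_0\})$ and applies $w(\{c_0\})^{-1}$.
\end{definition}

\begin{proof}[Proof of the Main Theorem]
The definitions above are terms in the variables $C$ and $O$. We compute their spaces of sections over an object $\Gamma$ of $\E$; every step is natural in $\Gamma$.

By Corollary~\ref{cor:cov}, Proposition~\ref{prop:cubes}, and Lemma~\ref{lem:extension}, a vertex satisfying (D1) is a functor $P \to \Cov_\Theta(\Gamma)$ with the prescribed subsets. This is the same as a diagram $X \colon P \to \E/\Gamma$ of small objects, together with a natural transformation $O_\sigma \to X(\sigma)$ whose components are surjective.

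(1) In the pointed case this is a $P$-diagram of pointed connected objects. Apply Lemma~\ref{lem:subdivision} to the pointed objects of $\E/\Gamma$. It identifies the diagrams satisfying (D2) with $C$-diagrams of pointed connected objects.

(2) In the covered case, Lemma~\ref{lem:subdivision} identifies the underlying diagrams satisfying (D2) with the diagrams $\pi^* \bar X$, for $\bar X \colon C \to \E/\Gamma$. The diagram $\sigma \mapsto O_\sigma$ is the left Kan extension of the family $(O_{\pi v})$ from the discrete set of singletons $\{v\}$. So a natural transformation out of it is just a family of maps $\epsilon_v \colon O_{\pi v} \to \bar X(\pi v)$. It is surjective everywhere if and only if each $\epsilon_v$ is surjective, because $X(\{\max \sigma\}) \simeq X(\sigma)$. Each $\zeta_v$ is now the identity of $\bar X(c)$. So for $v \neq c_0$, the map $\epsilon_v$ and its path to $\epsilon_{c_0}$ range over a contractible space. What remains is $\bar X$, with one cover $\epsilon_{c_0}$ for each $c$.

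(3) The diagram $X^+$ takes values in the full subcategory of $\Cov_\Theta(\Gamma)$ where the subset contains $\star$. Its initial object is $(\{\star\},1)$. So by Lemma~\ref{lem:extension}, giving $X^+$ is the same as giving its restriction to $P$. The same holds for $w$, since $X$ is initial at $\emptyset$ and $X^+$ is terminal outside $P \cup \{\emptyset\}$. Over $P$, the map $w$ identifies $X^+$ with $X$ as a diagram under $(O_\sigma)$. The only remaining datum is the natural transformation $1 \to \pi^* \bar X$ named by $\star$, and this is arbitrary. Since $\pi^*$ is fully faithful, the space of these transformations is
\[ \mathrm{Map}(\pi^* 1, \pi^* \bar X) \simeq \mathrm{Map}(1,\bar X) \simeq \mathrm{Map}_{\E/\Gamma}(1, \lim\nolimits_C \bar X). \]
This remains true after pulling back along any $\Gamma' \to \Gamma$. Hence $\Lim X \simeq \lim_C \bar X$.
\end{proof}

The proof of (1) also shows that the edges of $G^{(\infty)}$ between elements of $\Diag_*(C)$ classify coherent natural transformations.

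\subsection{Higher structures}

\begin{example}
Taking for $C$ the opposite of the semisimplex or simplex category gives types of semisimplicial and simplicial higher groups. It also gives types of semisimplicial and simplicial types with levelwise covers. For $C = \Delta$, the family $\Lim$ is totalization. For a countable monoid $C$, we get coherent actions and their homotopy fixed points.
\end{example}

To impose Segal conditions, we also need to read off the two-dimensional faces of a diagram.

\begin{proposition}\label{prop:cones}
Let $D$ be a finite poset with no chain of three elements, and let $D^\triangleleft$ be $D$ with a least element adjoined. There is a definable predicate on diagrams $X$ and functors $\kappa \colon D^\triangleleft \to C$ which, in $\E$, says that the underlying diagram of $X \circ \kappa$ is a limit cone.
\end{proposition}

\begin{proof}
Let $H$ be the proposition that $\Phi$ and the representation of $G$ are embeddings on edges. It is true in $\E$, so we may define our predicate under the hypothesis $H$.

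Call a path between the two composites of the representation of a square in $G^{(n)}$ a \emph{filler} of that square. Every edge of $G^{(n+1)}$ contains a filler in $G^{(n)}$. The fact that $\Phi$ preserves binary composites is witnessed by a term, by the principle of Section~\ref{sec:semantics}. So $H$ converts a filler in $G^{(n+1)}$ into a path between composites of commutative squares, and hence into fillers of its source and target in $G^{(n)}$. It converts a filler in $G^{(0)}$ into a homotopy of underlying maps. By recursion, we can therefore define the homotopy in each elementary square of $X$.

Number the elements of $D^\triangleleft$ in increasing order. Through $\kappa$, each chain in $D^\triangleleft$ then gives a string. So the poset $P_1$ of nonempty chains of nonempty chains in $D^\triangleleft$ maps to $P$, over $\kappa$. Let $P_0 \subseteq P_1$ be the corresponding poset for $D$. The elements of $P_1$ are sets of size at most three, so its nerve is a finite complex of vertices, elementary edges, and elementary squares. We have just defined the restriction of $X$ to these. Our predicate says that the map of finite limits $\lim_{P_1} X \to \lim_{P_0} X$ is an equivalence. The argument given for $P \to P'$ in Lemma~\ref{lem:subdivision} applies to the chains in any poset. Using it twice identifies this map with $\lim_{D^\triangleleft} X\kappa \to \lim_D X\kappa$, as required.
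\end{proof}

\begin{corollary}
There are closed types that classify, in every Grothendieck $\infty$-topos, the following structures on small objects with levelwise covers: complete Segal objects, that is, $(\infty,1)$-categories; $A_\infty$-monoids; and $E_\infty$-monoids.
\end{corollary}

\begin{proof}
Take $\sum_O \Diag(C,O)$, where $C$ is $\Delta^\op$ in the first two cases and a skeleton of finite pointed sets in the third. Each structure is specified by a recursive family of the following conditions: $X_{n+1} \simeq X_n \times_{X_0} X_1$; $X_0$ is the limit of $X_0 \to X_1 \leftarrow X_3 \to X_1 \leftarrow X_0$; $X_0 \simeq 1$. All of these are covered by Proposition~\ref{prop:cones}.
\end{proof}

\section{Reflections on the construction}
\label{sec:reflections}

\subsection{Limitations}
\label{sec:limitations}

The covers are part of the data of $\Diag(C,O)$, and paths in that type must respect them. We do not construct the type that would result from forgetting them. Moreover, an object of a general $\infty$-topos need not admit a cover. So the Main Theorem gives diagrams of higher groups and of covered types, but not semisimplicial types with unrestricted values.

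Correctness is proved in all Grothendieck $\infty$-toposes. For an infinite shape there is no prior internal definition to compare with. For a fixed finite shape, one can also ask that the comparison with the handwritten definition be derivable, and we have not shown that. The only part of Section~\ref{sec:actions} proved externally is Proposition~\ref{prop:germs}, so an internal proof of it would be the main step. Nothing here has been checked in a proof assistant.

\subsection{Where the coherence goes}

The recursion for $G^{(n)}$ stores only vertices and edges. The higher coherences of an $n$-cube are carried by a family of types over a product containing $n$ copies of $B_\Phi$, where the identity types supply them. The group $Q$ is what keeps this representation faithful. The symmetries of an end must be rich enough to make every invariant germ constant, which is Lemma~\ref{lem:fixed}. They must also contribute no homotopies of their own to the label of the end, which is why $Q$ has to be acyclic.

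Proposition~\ref{prop:cubes} uses nothing about $\A$ except a faithful definable functor into some $\Grp^B$. Any further example of such a functor therefore yields coherent cubes of all dimensions in its domain.

\end{document}
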